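\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{t:inf}}
\newtheorem*{thmB}{Theorem \ref{t:fail}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
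\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\IIone}{$\mathrm{II}_1$}

\title[Extreme points of $C^*$-convex sets]{The Krein--Milman theorem for $C^*$-convex sets beyond hyperfinite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magajna proved that every weak$^*$ compact $C^*$-convex subset of a hyperfinite factor $R$ is the closed $C^*$-convex hull of its $R$-extreme points. This article settles whether that theorem holds in all von Neumann algebras. It is first shown to hold in every properly infinite von Neumann algebra, which confirms the Krein--Milman conjecture of Loebl and Paulsen for this class. Next, a \IIone{} factor with separable predual is constructed in which Magajna's theorem is false. The obstruction comes from type III theory: a spectral gap and a periodic modular group isolate a bimodule that the extreme points of a finite algebra cannot approximate.
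\end{abstract}

\maketitle

\section{Introduction}

Extreme points reduce a convex set to a small and rigid part of itself, and the Krein--Milman theorem guarantees that a compact convex set can be recovered from that part. In operator algebras this principle supplies pure states and irreducible representations. When the coefficients of a convex combination are operators, the existence of enough extreme points becomes a problem in its own right. It has been studied for matrix convex sets \cite{WW}, noncommutative convex sets \cite{DK} and generalized state spaces \cite{FM,BK}, and it is closely tied to boundary representations \cite{Ar1,DM,Ar2}.

This article concerns the $C^*$-convex sets of Loebl and Paulsen \cite{LP}, who conjectured that a Krein--Milman theorem holds for them. Morenz \cite{Mo} proved one for sets of matrices, and Magajna \cite{Ma1} proved one for subsets of hyperfinite factors. We address the question this leaves open: is hyperfiniteness needed?

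Our results are of two kinds. In properly infinite algebras the hypothesis can be dropped. In factors of type \IIone{} it cannot, so Magajna's theorem does not extend to all von Neumann algebras. Subsections~\ref{ss:not} and \ref{ss:pre} fix notation and terminology, Subsection~\ref{ss:old} recalls what was known, and Subsection~\ref{ss:main} states the main results.

\subsection{Von Neumann algebras and completely positive maps}\label{ss:not}

All $C^*$-algebras and representations are unital, and $\MM_n$ denotes the $n\times n$ complex matrices. The closed linear span of a set $S$ of vectors is $[S]$. Our references for standard facts are \cite{Pa,Ta}.

The \textbf{multiplicative domain} of a unital completely positive (\textbf{ucp}) map $\Psi$ consists of those $b$ with $\Psi(b^*b)=\Psi(b)^*\Psi(b)$ and $\Psi(bb^*)=\Psi(b)\Psi(b)^*$. It is a $C^*$-algebra, and $\Psi(bc)=\Psi(b)\Psi(c)$ whenever $b$ or $c$ belongs to it. The completely positive contractions from a $C^*$-algebra into $\cB(\cH)$ form a compact set in the point-weak$^*$ topology.

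Given a faithful normal state $\chi$ on a von Neumann algebra $M$, let $L^2(M)$ denote the GNS space, with cyclic vector $\xi_\chi$, modular operator $\Delta_\chi$, modular conjugation $J$ and modular group $\sigma^\chi$. Right multiplication by $m\in M$ is the operator $\rho(m)=Jm^*J$, and we write $\eta m=\rho(m)\eta$. Thus $M'=\rho(M)$.

\subsection{Preliminaries on $C^*$-convexity}\label{ss:pre}

\begin{definition}\label{d:main}
Let $R$ be a von Neumann algebra and $K\subseteq R$.
\begin{enumerate}[(1)]
\item A \textbf{$C^*$-convex combination} of $x_1,\dots,x_n\in R$ is a sum $\sum a_j^*x_ja_j$, where $a_j\in R$ and $\sum a_j^*a_j=1$. The set $K$ is \textbf{$C^*$-convex} if it is closed under such combinations.
\item The smallest $C^*$-convex set containing $S\subseteq R$ is denoted $\co_R(S)$, and its weak$^*$ closure is $\overline{\co}_R(S)$.
\item A point $x$ of a $C^*$-convex set $K$ is \textbf{$C^*$-extreme} if, in each $C^*$-convex combination $x=\sum a_j^*x_ja_j$ with $x_j\in K$ and $a_j$ invertible, every $x_j$ is unitarily equivalent to $x$ in $R$.
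\item The point $x$ is \textbf{$R$-extreme} if, in each such combination with $a_j$ positive and invertible,
\[
x_j=x\quad\text{and}\quad a_jx=xa_j\qquad\text{for all } j.
\]
The set of $R$-extreme points is denoted $\ext_R(K)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{r:weaker}
Item (3) is the definition of Loebl and Paulsen, and item (4) is that of Magajna \cite{Ma1}. (Some authors, for instance \cite{GMR}, use the name in (4) for the notion in (3).) Every $R$-extreme point is $C^*$-extreme. Indeed, if $a_j=u_j|a_j|$ is the polar decomposition, then $x=\sum|a_j|\,u_j^*x_ju_j\,|a_j|$, and hence $u_j^*x_ju_j=x$.
\end{remark}

\begin{example}
The unilateral shift $T_z$ is $C^*$-extreme in the unit ball of $R=\cB(H^2)$ \cite{HMP}, but it is not $R$-extreme. To see this, let $f_1,f_2\ge\frac13$ be nonconstant continuous functions on the circle with sum $1$. Put $a_j=T_{f_j}^{1/2}$ and $x_j=a_j^{-1}T_{f_jz}a_j^{-1}$. The $x_j$ are contractions and $T_z=\sum a_jx_ja_j$, but $a_j$ does not commute with $T_z$.
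\end{example}

\subsection{The Krein--Milman theorem for hyperfinite factors}\label{ss:old}

The main result of \cite{Ma1} reads as follows.

\begin{theorem}[Magajna]\label{t:mag}
If $K$ is a weak$^*$ compact $C^*$-convex subset of a hyperfinite factor $R$, then $K=\overline{\co}_R(\ext_R(K))$. In particular, $K$ is the closed $C^*$-convex hull of its $C^*$-extreme points.
\end{theorem}

Related theorems with coefficients in $\cB(\cH)$ appear in \cite{DK,BK}. For coefficients in a general von Neumann algebra, $C^*$-extreme points have recently been described for the unit ball \cite{HR} and, when the algebra is finite, for ucp maps on commutative $C^*$-algebras \cite{GMR}. In the negative direction, Magajna \cite{Ma2} found a weak$^*$ compact set without $C^*$-extreme points in an operator bimodule over a commutative von Neumann algebra. That set lies in a bimodule, not in the algebra of coefficients. To our knowledge, Theorem~\ref{t:mag} had been neither proved nor refuted for any factor that is not hyperfinite.

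\subsection{Main results and guide to the paper}\label{ss:main}

\subsubsection{Properly infinite algebras}
Section~\ref{s:inf} removes hyperfiniteness, factoriality and all countability assumptions in the properly infinite case.

\begin{thmA}[\textbf{Krein--Milman theorem for properly infinite algebras}]
If $K$ is a weak$^*$ compact $C^*$-convex subset of a properly infinite von Neumann algebra $R$, then $K=\overline{\co}_R(\ext_R(K))$. If $R$ is $\sigma$-finite, then each point of $K$ has the form $s^*ys$ with $y\in\ext_R(K)$ and $s\in R$ an isometry.
\end{thmA}

The proof carries out the maximal dilation argument of Agler \cite{Ag}, Dritschel and McCullough \cite{DM} and Arveson \cite{Ar2} inside $R$.

\subsubsection{A counterexample of type \IIone}
Among factors, Theorems~\ref{t:mag} and \ref{t:inf} leave only the non-hyperfinite ones of type \IIone. Our principal result is that the theorem can fail there.

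\begin{thmB}[\textbf{Failure of the Krein--Milman theorem}]
There exist a \IIone{} factor $R$ with separable predual and a weak$^*$ compact $C^*$-convex set $K\subseteq R$ such that
\[
\overline{\co}_R(\ext_R(K))\neq K.
\]
Such a set also exists in $R\vt R_0$ for every \IIone{} factor $R_0$.
\end{thmB}

Section~\ref{s:con} constructs $R$ as the centralizer of a periodic state on a tensor product $N\vt P$ of type III factors. The set $K$ is built from compressions of a single operator $T\in P$. Its points are the values at $T$ of ucp maps on the $C^*$-algebra $B$ generated by $T$ and the right action of $R$. A spectral gap places a projection $E$ in $B$, and Proposition~\ref{p:normal} shows that the ideal generated by $E$ has only one $R$-normal representation up to quasi-equivalence.

Section~\ref{s:fail} uses this rigidity to associate with each $R$-extreme point a projection $p\in P$ such that $pTp$ generates a finite algebra. By Proposition~\ref{p:finite}, such projections stay away from $1$. The result is a uniform bound on the value of $E$ at extreme points, which does not hold on all of $K$. Appendix~\ref{s:app} constructs $T$.

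Theorem~\ref{t:fail} concerns $R$-extreme points, as Theorem~\ref{t:mag} does. The weaker statement with $C^*$-extreme points follows from Theorem~\ref{t:inf} for properly infinite algebras. We do not decide that weaker statement for non-hyperfinite \IIone{} factors.

\section{Extreme points in properly infinite algebras}\label{s:inf}

In this section $R$ is a properly infinite von Neumann algebra and $K\subseteq R$ is nonempty, weak$^*$ compact and $C^*$-convex.

\begin{theorem}[\textbf{Krein--Milman theorem for properly infinite algebras}]\label{t:inf}
We have $K=\overline{\co}_R(\ext_R(K))$. If $R$ is $\sigma$-finite, then each point of $K$ has the form $s^*ys$ with $y\in\ext_R(K)$ and $s\in R$ an isometry.
\end{theorem}

The proof follows some preparation on maximal elements.

\subsection{Maximal elements}

Write $\beta(x)=x^*x+xx^*$. We will use the fact that, for $x\in K$ and a partial isometry $w\in R$,
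\begin{equation}\label{e:move}
wxw^*+(1-ww^*)x(1-ww^*)\in K.
\end{equation}

\begin{definition}
Let $p\in R$ be a projection. An element $y\in pKp$ is \textbf{maximal} if
\[
x\in K,\quad v\in R,\quad v^*v=p,\quad v^*xv=y
\qquad\Longrightarrow\qquad xv=vy,\quad x^*v=vy^*.
\]
\end{definition}

Under the conditions on the left,
\begin{equation}\label{e:defect}
v^*\beta(x)v-\beta(y)=|xv-vy|^2+|x^*v-vy^*|^2.
\end{equation}
Maximality thus says that the positive operator \eqref{e:defect} always vanishes.

\begin{lemma}\label{l:max}
If $(p_i)$ are orthogonal projections with sum $1$ and each $y_i\in p_iKp_i$ is maximal, then $y=\sum y_i$ belongs to $\ext_R(K)$.
\end{lemma}

\begin{proof}
Fix $x_0\in K$. For a finite set $F$ of indices, put $p_F=\sum_{i\in F}p_i$. The element $\sum_{i\in F}y_i+(1-p_F)x_0(1-p_F)$ lies in $K$. These elements converge weak$^*$ to $y$, so $y\in K$. If $v$ is an isometry, $x\in K$ and $v^*xv=y$, then the maximality of $y_i$ applies to $vp_i$. Summing over $i$ gives $xv=vy$ and $x^*v=vy^*$.

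Now suppose $y=\sum_{j=1}^na_jx_ja_j$ as in Definition~\ref{d:main}(4). Choose isometries $s_j\in R$ with $\sum s_js_j^*=1$, and put
\[
x=\sum s_jx_js_j^*\in K,\qquad v=\sum s_ja_j.
\]
Then $v$ is an isometry and $v^*xv=y$. Hence $x_ja_j=a_jy$ and $x_j^*a_j=a_jy^*$. It follows that $a_j^2y=a_jx_ja_j=ya_j^2$. Thus $a_j$ commutes with $y$, and $x_j=y$ because $a_j$ is invertible.
\end{proof}

\begin{proposition}\label{p:dil}
Let $p\in R$ be a $\sigma$-finite properly infinite projection and let $x\in K$. There exist a maximal $y\in pKp$ and $s\in R$ such that $s^*s=p$, $ss^*\le p$ and $s^*ys=pxp$.
\end{proposition}

\begin{proof}
Choose projections $p_1\le p_2\le\cdots$ increasing to $p$ with $p_1\sim p$ and $p-p_m\sim p$ for all $m$. Let $\omega$ be a faithful normal state on $pRp$.

We first show that a dilation of a corner can be moved under $p$. Suppose $q$ is one of the $p_m$, and let $x'\in K$ and $v^*v=q$. We claim there is an $x''\in K$ with
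\begin{equation}\label{e:inside}
qx''q=v^*x'v,\qquad q\,\beta(px''p)\,q=v^*\beta(x')v.
\end{equation}
Let $g$ be the join of the range projections of $(1-vv^*)x'v$ and $(1-vv^*)x'^*v$. Both are subequivalent to $p$, and $p$ is properly infinite, so $g\precsim p\sim p-q$. Choose $w'$ with $w'^*w'=g$ and $w'w'^*\le p-q$. Put $w=v^*+w'$, and let $x''$ be the element \eqref{e:move} formed from $x'$ and $w$. Then $x''q=wx'v$ and $x''^*q=wx'^*v$. The partial isometry $w$ has range under $p$, and its initial projection $vv^*+g$ dominates the ranges of $x'v$ and $x'^*v$. This gives \eqref{e:inside}.

Choose $s$ with $s^*s=p$ and $ss^*=p_1$. Put $q_1=p_1$, and use \eqref{e:move} to find $x_1\in K$ with $q_1x_1q_1=sxs^*$. Given $x_n\in K$ and $q_n$, let
\[
\alpha_n=\sup\{\omega(v^*\beta(x')v): x'\in K,\ v^*v=q_n,\ v^*x'v=q_nx_nq_n\}.
\]
By the claim there is an $x_{n+1}\in K$ with $q_nx_{n+1}q_n=q_nx_nq_n$ and $\omega(q_n\beta(px_{n+1}p)q_n)>\alpha_n-\frac1n$. Now choose $q_{n+1}>q_n$ so far along the sequence $(p_m)$ that
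\begin{equation}\label{e:near}
\omega\big(q_n\,\beta(q_{n+1}x_{n+1}q_{n+1})\,q_n\big)>\alpha_n-\tfrac1n.
\end{equation}

Let $x_\infty\in K$ be a weak$^*$ cluster point of $(x_n)$ and put $y=px_\infty p$. Then $q_nyq_n=q_nx_nq_n$ for all $n$. In particular $s^*ys=pxp$, and \eqref{e:near} gives $\omega(q_n\beta(y)q_n)>\alpha_n-\frac1n$.

Finally, suppose $x'\in K$, $v^*v=p$ and $v^*x'v=y$. Put $d=v^*\beta(x')v-\beta(y)\ge0$. The pair $(x',vq_n)$ is admissible in the definition of $\alpha_n$, so $\omega(q_ndq_n)\le\frac1n$. Since $q_n$ increases to $p$, we get $\omega(d)=0$ and hence $d=0$. Thus $y$ is maximal.
\end{proof}

\subsection{Spanning by extreme points}

\begin{proof}[Proof of Theorem~\ref{t:inf}]
Let $x\in K$ and write $R\cong R\vt\cB(\ell^2)$. The projections $p=q\otimes1$, with $q\ne0$ a $\sigma$-finite projection, are $\sigma$-finite and properly infinite, and they form a net increasing to $1$. Each such $p$ belongs to an orthogonal family of projections of the same kind with sum $1$.

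Apply Proposition~\ref{p:dil} to every member of this family and add the resulting maximal elements. By Lemma~\ref{l:max} we obtain $y\in\ext_R(K)$ and $s\in R$ with $s^*s=p$ and $s^*ys=pxp$. Therefore
\[
pxp+(1-p)y(1-p)=s^*ys+(1-p)y(1-p)\in\co_R(\ext_R(K)).
\]
Since $K$ is bounded, the left side converges weak$^*$ to $x$ as $p$ increases to $1$. If $R$ is $\sigma$-finite, take $p=1$.
\end{proof}

\section{A \IIone{} factor built from periodic states}\label{s:con}

In this section we construct the factor $R$ and the $C^*$-algebra $B$, and prove the two rigidity statements behind Theorem~\ref{t:fail}. Fix $0<\lambda<1$.

\subsection{Periodic states}

Call a pair $(M,\chi)$ \textbf{periodic} if $\sigma^\chi_t$ is the identity for $t=2\pi/\log\lambda$. In this case let
\[
M_k=\{m\in M:\sigma_t^\chi(m)=\lambda^{ikt}m\text{ for all }t\},\qquad k\in\Z.
\]
Elements of $M_k$ are \textbf{homogeneous of degree $k$}, and $M_0$ is the centralizer of $\chi$. The span $M^{\rm alg}$ of the $M_k$ is a weak$^*$ dense $*$-subalgebra, and $L^2(M)$ is the orthogonal sum of the spaces $[M_k\xi_\chi]$. For $m\in M_k$ and $b\in M$,
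\begin{equation}\label{e:kms}
\xi_\chi m=\lambda^{k/2}m\xi_\chi,\qquad \chi(mb)=\lambda^k\chi(bm).
\end{equation}
The basic example is $\MM_2$ with the state $\omega_\lambda$ of density $\operatorname{diag}(\lambda,1)/(1+\lambda)$. There the matrix unit $e_{12}$ has degree $1$.

\subsection{The construction}

Let $(N,\varphi)$ be any periodic pair such that
\begin{equation}\label{e:N}
N_0\text{ is a \IIone{} factor},\qquad N_k\ne\{0\}\text{ for all }k\in\Z.
\end{equation}
The Powers factor $\bigotimes_{n=1}^\infty(\MM_2,\omega_\lambda)$ is such a pair \cite[\S4.2]{Co1}. Condition \eqref{e:N} implies
\begin{equation}\label{e:irr}
N_0'\cap N=\C.
\end{equation}
Indeed, $N_0'\cap N$ is invariant under $\sigma^\varphi$, so it is generated by its homogeneous elements. If $n\neq0$ is one of these, then $n^*n$ and $nn^*$ lie in the center of $N_0$, so they are equal scalars. By \eqref{e:kms}, $n$ has degree $0$, and hence it is a scalar.

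Let $u_1,u_2$ be the canonical generators of the free group factor $L(\F_2)$, and put
\[
(P^\circ,\psi^\circ)=(\MM_2,\omega_\lambda)*(L(\F_2),\tau),\qquad
A^\circ=C^*(\MM_2,u_1,u_2)\subseteq P^\circ.
\]
The modular group of a free product state is the free product of the modular groups \cite{Ba}. Thus $(P^\circ,\psi^\circ)$ is periodic, and $u_1,u_2$ have degree $0$. Define
\[
(P,\psi)=(\MM_{24}\otimes P^\circ,\operatorname{tr}\otimes\psi^\circ),\qquad A=\MM_{24}\otimes A^\circ.
\]

\begin{lemma}\label{l:P}
There exists $T\in A$ generating $A$ with the following properties.
\begin{enumerate}[\rm (a)]
\item If $\pi$ is a representation of $A$ and $\Psi$ is a ucp map on $A$ with $\Psi(T)=\pi(T)$, then $\Psi=\pi$.
\item The spaces $A\cap P_k$ are all nonzero, and their span is norm dense in $A$.
\item There exist a nonzero $v\in P_1$ and a finite set $\cU$ of unitaries in $P_0$, all of them $*$-polynomials in $T$, such that the operator
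\[
\Lambda=\sum_{u\in\cU}|u-\rho(u)|^2\in\cB(L^2(P))
\]
has kernel $\C\xi_\psi$, and $0$ is isolated in its spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $A^\circ$ is generated by $u_1,u_2$ and two unitaries that generate $\MM_2$. Lemma~\ref{l:gen}, with $m=4$, provides a generator $T$ satisfying (a). Moreover, the elements of $\MM_{24}\otimes\MM_2$ and $u_1,u_2$ are $*$-polynomials in $T$.

The algebra $A$ is generated by homogeneous elements. For $k\ge1$ the element $(e_{12}u_1)^k$ has degree $k$, and it is nonzero by freeness. This proves (b).

For (c), take $v=1\otimes e_{12}$. Let $\cU$ consist of $u_1,u_2$ and two unitaries that generate $\MM_{24}$. On $L^2(\MM_{24})\otimes L^2(P^\circ)$ we have $\Lambda=\Lambda_1\otimes1+1\otimes\Lambda_2$. The positive operator $\Lambda_1$ acts on a finite-dimensional space and has kernel $\C1$, while
\[
\Lambda_2=4-(U_1+U_1^*+U_2+U_2^*),\qquad U_j=u_j\rho(u_j^*).
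\]
By the reduced word decomposition, the $\F_2$-bimodule $L^2(P^\circ)$ is the sum of $\ell^2(\F_2)$ and copies of $\ell^2(\F_2)\otimes\ell^2(\F_2)$. Thus, on the orthogonal complement of $\xi_{\psi^\circ}$, the $U_j$ generate the sum of the conjugation representation on $\ell^2(\F_2\setminus\{1\})$ and a multiple of the regular representation. Centralizers of nontrivial elements of $\F_2$ are cyclic, so this sum is weakly contained in the regular representation. By \cite{Ke}, $\Lambda_2\ge4-2\sqrt3>0$ on that complement. Since $\Lambda_2\xi_{\psi^\circ}=0$, item (c) follows.
\end{proof}

Now set
\[
(M,\chi)=(N\vt P,\varphi\otimes\psi),\qquad R=M_0,\qquad H=L^2(M)=L^2(N)\otimes L^2(P).
\]
We identify $N$ and $P$ with their images in $M$. Note that $n\otimes b\in R$ whenever $n\in N_k$ and $b\in P_{-k}$.

The algebra $R$ is a \IIone{} factor. Indeed, $\chi$ is a trace on $R$, and $R$ contains $N_0$. Lemma~\ref{l:P}(c) gives $\cU'\cap P=\C$. Hence a central element of $R$ lies in $N\cap R=N_0$, and so it is a scalar.

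Let $e$ be the projection of $L^2(P)$ onto $\C\xi_\psi$, and define
\[
B=C^*(A,\rho(R))\subseteq\cB(H),\qquad E=1\otimes e.
\]
By Lemma~\ref{l:P}(c), $E$ is a continuous function of $1\otimes\Lambda$, and therefore $E\in B$. This way of producing a projection from a spectral gap is familiar from \cite{Co2}.

\begin{lemma}\label{l:corner}
\mbox{}
\begin{enumerate}[\rm (a)]
\item The corner $EBE$ is the norm closure of $\rho(N^{\rm alg})\otimes e$.
\item The algebra $B''$ equals the factor $\rho(N)\vt\cB(L^2(P))$.
\item We have $B''\cap\rho(R)'=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $B$ is the closed span of the operators $a\rho(r)$ with $a\in A\cap P_k$, $k\in\Z$ and $r\in R$. The operator $Ea\rho(r)E$ commutes with $N$, so it equals $\rho(n)\otimes e$ for some $n\in N$. Conjugation by $\Delta_\chi^{it}$ fixes $E$ and $\rho(r)$, multiplies $a$ by $\lambda^{ikt}$, and sends $\rho(n)$ to $\rho(\sigma^\varphi_t(n))$. Hence $n\in N_k$.

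Conversely, given $n\in N_k$, choose $0\ne a\in A\cap P_k$ and put $r=n\otimes a^*$. By \eqref{e:kms},
\[
Ea\rho(r)E=\ip{a\xi_\psi}{\xi_\psi a}\,\rho(n)\otimes e=\lambda^{k/2}\psi(a^*a)\,\rho(n)\otimes e.
\]
This proves (a).

Since $B$ commutes with $N$, we have $B''\subseteq\rho(N)\vt\cB(L^2(P))$. By (a), $B''$ contains $\rho(n)\otimes aea'$ for $n\in N$ and $a,a'\in A$. As $A\xi_\psi$ is dense in $L^2(P)$, equality holds. The algebra $N$ is a factor by \eqref{e:irr}, and (b) follows.

By (b) and \eqref{e:irr}, an element of $B''$ that commutes with $\rho(N_0)$ has the form $1\otimes c$. Suppose it commutes with all of $\rho(R)$. Testing against $\rho(n)\otimes\rho(b)$, with $0\ne n\in N_{-k}$ and $b\in P_k$, shows that $c$ commutes with each $\rho(P_k)$. Hence $c\in P$. The reverse inclusion in (c) is clear.
\end{proof}

\subsection{Automatic normality}

The next proposition says that normality on the degree zero part forces normality on the whole corner. It is a relative of the stability of trace-scaling automorphisms due to Connes and Takesaki \cite{CT}. We give a direct proof.

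\begin{proposition}\label{p:normal}
Let $\pi$ be a representation of $B$ on $\cH$ such that $\pi\circ\rho$ is normal on $R$. Let $z$ be the projection onto $[\pi(B)\pi(E)\cH]$, which is central in $\pi(B)''$. If $z\ne0$, then $b\mapsto\pi(b)z$ extends to a normal $*$-isomorphism of $B''$ onto $\pi(B)''z$.
\end{proposition}

\begin{proof}
For $\eta\in\pi(E)\cH$ define
\[
\omega_\eta(n)=\ip{\pi(\rho(n)\otimes e)\eta}{\eta},\qquad n\in N^{\rm alg}.
\]
On $N_0$ this functional is positive and normal, so it has a density $h\in L^1(N_0)$ with respect to the trace $\varphi|_{N_0}$. Replacing $\eta$ by $\pi(\rho(1_{[0,c]}(h)))\eta$ replaces $h$ by $h1_{[0,c]}(h)$, and the new vectors tend to $\eta$ as $c\to\infty$. Hence the vectors $\eta$ with $\omega_\eta\le c\varphi$ on $N_0$ for some $c$ are dense in $\pi(E)\cH$.

Fix such a vector $\eta$ of norm one, and write $\|n\|_\#^2=\varphi(n^*n)+\varphi(nn^*)$. For $n\in N_k$, both $n^*n$ and $nn^*$ lie in $N_0$. The Cauchy--Schwarz inequality and \eqref{e:kms} give
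\[
|\omega_\eta(n)|^2\le c\min\{\varphi(n^*n),\varphi(nn^*)\}\le c\,\lambda^{|k|}\|n\|_\#^2.
\]
The spaces $N_k$ are mutually orthogonal for $\|\cdot\|_\#$. Therefore
\[
|\omega_\eta(n)|\le\Big(c\sum_{k\in\Z}\lambda^{|k|}\Big)^{1/2}\|n\|_\#,\qquad n\in N^{\rm alg}.
\]
Since $\|n\|_\#^2=\|n\xi_\varphi\|^2+\|\xi_\varphi n\|^2$, there are $\zeta_1,\zeta_2\in L^2(N)$ with
\[
\omega_\eta(n)=\ip{n\xi_\varphi}{\zeta_1}+\ip{\xi_\varphi n}{\zeta_2}.
\]
Thus $\omega_\eta$ extends to a normal functional on $N$, which is positive by the Kaplansky density theorem. As $L^2(N)$ is a standard form, there is a $\zeta\in L^2(N)$ with $\omega_\eta(n)=\ip{\rho(n)\zeta}{\zeta}$. By Lemma~\ref{l:corner}(a),
\[
\ip{\pi(b)\eta}{\eta}=\ip{\pi(EbE)\eta}{\eta}=\ip{b(\zeta\otimes\xi_\psi)}{\zeta\otimes\xi_\psi},\qquad b\in B.
\]

Hence the cyclic subrepresentation generated by $\eta$ is equivalent to a subrepresentation of the identity representation of $B$ on $H$. These cyclic subspaces span $z\cH$. It follows that $\pi(\cdot)z$ is quasi-equivalent to a subrepresentation of the identity representation, so it extends to a normal $*$-homomorphism of $B''$ onto $\pi(B)''z$. The extension is injective because $B''$ is a factor.
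\end{proof}

\subsection{Compressions that generate finite algebras}

For a projection $p\in P$, let $Y(p)\subseteq P$ be the von Neumann algebra generated by $pTp$, $p$ and $1$.

\begin{proposition}\label{p:finite}
There exists $0<\delta<1$ such that $\psi(p)\le1-\delta$ whenever $p\in P$ is a projection and $Y(p)$ is finite.
\end{proposition}

\begin{proof}
Suppose instead that $\psi(p_n)\to1$ and that each $Y_n=Y(p_n)$ is finite. Write $\xi=\xi_\psi$. Since $\psi$ is faithful, $p_n\to1$ strongly, and hence $T_n=p_nTp_n\to T$ $*$-strongly.

Let $\Delta_n$ and $\sigma^n$ be the modular operator and modular group of $\psi|_{Y_n}$, with $\Delta_n$ acting on $[Y_n\xi]$. Put $t=\pi/\log\lambda$, so that $\lambda^{it}=-1$. Modular automorphisms of a finite algebra are inner. Hence there are unitaries $w_n\in Y_n$ with
\begin{equation}\label{e:wn}
w_n^*yw_n=\sigma^n_t(y),\qquad\psi(w_n^*yw_n)=\psi(y),\qquad y\in Y_n.
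\end{equation}
We will show that the vectors $w_n\xi$ asymptotically commute with $\cU$ and anticommute, up to a scalar, with $v$.

Let $a=f(T)\in P_k$, where $f$ is a $*$-polynomial, and put $a_n=f(T_n)\in Y_n$. We first claim that
\begin{equation}\label{e:modconv}
\|\sigma_t^n(a_n)\xi-(-1)^ka\xi\|\to0.
\end{equation}
For $y\in Y_n$ we have
\[
\ip{\Delta_n^{1/2}a_n\xi}{\Delta_n^{1/2}y\xi}-\lambda^k\ip{a_n\xi}{y\xi}=\psi(a_ny^*)-\lambda^k\psi(y^*a_n).
\]
By \eqref{e:kms}, the right side vanishes when $a_n$ is replaced by $a$. Its modulus is therefore at most $\varepsilon_n\|(1+\Delta_n)^{1/2}y\xi\|$, where
\[
\varepsilon_n=\|(a_n-a)^*\xi\|+\lambda^k\|(a_n-a)\xi\|\to0.
\]
Since $Y_n\xi$ is a core for $\Delta_n^{1/2}$, it follows that
\[
\|(\Delta_n-\lambda^k)(1+\Delta_n)^{-1/2}a_n\xi\|\le\varepsilon_n.
\]
On $(0,\infty)$, the function $|s^{it}-(-1)^k|$ is bounded by a constant multiple of $|s-\lambda^k|(1+s)^{-1/2}$. Hence $\Delta_n^{it}a_n\xi-(-1)^ka_n\xi\to0$, which proves \eqref{e:modconv}.

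Next, let $\cH$ be the ultrapower of the Hilbert space $L^2(P)$ along a free ultrafilter. Bounded sequences of operators act on $\cH$, and constant sequences give commuting left and right actions of $P$. Put
\[
\hat p=(p_n),\qquad\hat T=(T_n)=\hat pT\hat p,\qquad\zeta=(w_n\xi).
\]
By \eqref{e:wn} we have $\hat p\zeta=\zeta$ and, for every $*$-polynomial $g$,
\[
\ip{g(\hat T)\zeta}{\zeta}=\lim_n\psi(g(T_n))=\psi(g(T)).
\]
Thus $g(T)\xi\mapsto g(\hat T)\zeta$ extends to an isometry $W:L^2(P)\to\hat p\cH$ with $WT=\hat TW$. In particular, $W^*TW=W^*\hat TW=T$. Lemma~\ref{l:P}(a) now gives $W^*bW=b$ for all $b\in A$. Applying this to $b$ and $b^*b$ shows that $bW=Wb$.

For $a$ as above, equations \eqref{e:wn}, \eqref{e:modconv} and \eqref{e:kms} yield
\begin{equation}\label{e:twist}
a\zeta=Wa\xi=(a_nw_n\xi)=(w_n\sigma^n_t(a_n)\xi)=(-1)^k(w_na\xi)=(-1)^k\lambda^{-k/2}\zeta a.
\end{equation}
Taking $a=u\in\cU$ gives $u\zeta=\zeta u$. By the spectral gap in Lemma~\ref{l:P}(c), $\zeta=c\xi$ for a scalar $c$ of modulus one. Taking $a=v$ in \eqref{e:twist} then gives
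\[
v\xi=-\lambda^{-1/2}\xi v=-v\xi.
\]
This is impossible because $v\ne0$.
\end{proof}

\section{Failure of the Krein--Milman theorem}\label{s:fail}

In this section we define the set $K$ and prove the main result.

\begin{theorem}[\textbf{Failure of the Krein--Milman theorem}]\label{t:fail}
There exist a \IIone{} factor $R$ with separable predual and a weak$^*$ compact $C^*$-convex set $K\subseteq R$ such that
\[
\overline{\co}_R(\ext_R(K))\neq K.
\]
Such a set also exists in $R\vt R_0$ for every \IIone{} factor $R_0$.
\end{theorem}

We keep the notation of Section~\ref{s:con}, including the constant $\delta$ of Proposition~\ref{p:finite}. The theorem will follow from Propositions~\ref{p:bound} and \ref{p:proper}.

\subsection{Two $C^*$-convex sets}

Let $\rho_0$ denote the right action of $R$ on $L^2(R)$, so that $\rho_0(R)'=R$. Define
\begin{align*}
\cK&=\{\Phi:B\to\cB(L^2(R))\ \mid\ \Phi\text{ is ucp and }\Phi(\rho(r))=\rho_0(r)\text{ for all }r\in R\},\\
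\cK_\delta&=\{\Phi\in\cK\ \mid\ \Phi(E)\le1-\delta\}.
\end{align*}
Spaces of module maps of this kind are studied in \cite{Ma2}. Both sets are point-weak$^*$ compact. Both are closed under the formation of $\sum a_j^*\Phi_j(\cdot)a_j$, where $a_j\in R$ and $\sum a_j^*a_j=1$.

The algebra $\rho(R)$ lies in the multiplicative domain of each $\Phi\in\cK$, and it commutes with $T$. Hence $\Phi(T)\in\rho_0(R)'=R$. It follows that
\[
K=\{\Phi(T):\Phi\in\cK\}\qquad\text{and}\qquad K_\delta=\{\Phi(T):\Phi\in\cK_\delta\}
\]
are weak$^*$ compact $C^*$-convex subsets of $R$.

\subsection{A bound at extreme points}

The first step in the next proof is the usual Radon--Nikodym argument of Arveson \cite{Ar1}.

\begin{proposition}\label{p:bound}
If $\Phi\in\cK$ and $\Phi(T)\in\ext_R(K)$, then $\Phi\in\cK_\delta$. In particular, $\ext_R(K)\subseteq K_\delta$.
\end{proposition}

\begin{proof}
Put $x=\Phi(T)$, and let $\Phi=V^*\pi(\cdot)V$ be the minimal Stinespring representation, acting on $\cH$. Since $\Phi$ is multiplicative on $\rho(R)$, we have $\pi(\rho(r))V=V\rho_0(r)$. Hence $\cH=[\pi(A)VL^2(R)]$, and
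\[
\pi(\rho(r))\pi(a)V\eta=\pi(a)V\rho_0(r)\eta,\qquad a\in A,\ \eta\in L^2(R).
\]
Thus $\pi\circ\rho$ is normal.

Let $t_1\in\pi(B)'$ satisfy $\frac13\le t_1\le\frac23$, and put $t_2=1-t_1$. The operators $a_j=(V^*t_jV)^{1/2}$ commute with $\rho_0(R)$, so they are positive invertible elements of $R$, and $a_1^2+a_2^2=1$. Moreover,
\[
\Phi_j=a_j^{-1}V^*t_j\pi(\cdot)Va_j^{-1}\in\cK,\qquad x=a_1\Phi_1(T)a_1+a_2\Phi_2(T)a_2.
\]
Because $x$ is $R$-extreme, $\Phi_1(T)=x$, and $a_1$ commutes with $x$ and $x^*$. The operators $t_1$ span $\pi(B)'$, so
\begin{equation}\label{e:RN}
V^*t\,(\pi(T)V-Vx)=0,\qquad V^*t\,(\pi(T)^*V-Vx^*)=0,\qquad t\in\pi(B)'.
\end{equation}

Let $\tilde p$ be the projection onto $[\pi(B)'VL^2(R)]$. It belongs to $\pi(B)''$, commutes with $\pi(\rho(R))$, and satisfies $\tilde pV=V$. Put $y=\tilde p\pi(T)\tilde p$. By \eqref{e:RN},
\[
yV=Vx,\qquad y^*V=Vx^*.
\]
Let $Y\subseteq\tilde p\pi(B)''\tilde p$ be the von Neumann algebra on $\tilde p\cH$ generated by $y$. Then $b\mapsto V^*bV$ is a normal $*$-homomorphism from $Y$ into $R$. It is injective: if $bV=0$, then $b$ vanishes on $\pi(B)'VL^2(R)$, because $b$ commutes with $\pi(B)'$. Hence $Y$ is finite.

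If $\pi(E)=0$, there is nothing to prove. Otherwise Proposition~\ref{p:normal} provides a normal isomorphism $\theta:B''\to\pi(B)''z$ extending $\pi(\cdot)z$. The projection $p=\theta^{-1}(\tilde pz)$ commutes with $\rho(R)$, so $p\in P$ by Lemma~\ref{l:corner}(c). The isomorphism $\theta$ carries $pY(p)p$ onto the finite algebra $Yz$. Thus $Y(p)$ is finite, and Proposition~\ref{p:finite} gives $\psi(p)\le1-\delta$. Finally, since $\pi(E)=\theta(E)$,
\[
\|\Phi(E)\|\le\|\tilde p\pi(E)\tilde p\|=\|pEp\|=\psi(p)\le1-\delta.\qedhere
\]
\end{proof}

\subsection{The bound is not satisfied on all of $K$}

We use the dimension theory of modules over a \IIone{} factor. The commutant $\rho(R)'\subseteq\cB(H)$ is a type II factor with trace $\Tr(g)=\dim_R(gH)$, normalized by $\dim_RL^2(R)=1$. Since $H$ contains $L^2(R)$, every projection of trace at most $1$ lies under a projection of trace exactly $1$.

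\begin{proposition}\label{p:proper}
We have $K_\delta\ne K$.
\end{proposition}

\begin{proof}
Each module $[M_k\xi_\chi]$ has finite dimension over $R$. Indeed, by polar decomposition $M_k$ contains a nonzero partial isometry $w$, and $ww^*\in R$. Since $R$ is a \IIone{} factor, there are $r_1,\dots,r_d\in R$ such that the elements $w_i=r_iw$ satisfy $\sum w_iw_i^*=1$. Then
\[
M_k=\sum_i w_i(w_i^*M_k)\subseteq\sum_i w_iR,
\]
so the dimension is at most $d$.

Let $f_m$ be the projection onto $\bigoplus_{|k|\le m}[M_k\xi_\chi]$. These projections have finite trace in $\rho(R)'$, commute with the left action of $N_0$, and increase to $1$.

Suppose $K_\delta=K$, and fix $m$. Choose an integer $l\ge\Tr(f_m)$ and unitarily equivalent projections $q_1,\dots,q_l\in N_0$ with sum $1$. The projections $g_j=q_jf_m$ have trace $\Tr(f_m)/l\le1$. Hence there are isometric right $R$-module maps $V_j:L^2(R)\to H$ with $V_jV_j^*\ge g_j$.

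The map $b\mapsto V_j^*bV_j$ belongs to $\cK$, so $V_j^*TV_j\in K=K_\delta$. Choose $\Phi_j\in\cK_\delta$ with $\Phi_j(T)=V_j^*TV_j$, and define a completely positive contraction $\Psi_m:B\to\cB(H)$ by
\[
\Psi_m(b)=\sum_{j=1}^lg_jV_j\Phi_j(b)V_j^*g_j.
\]
Since $T$ commutes with each $q_j$,
\[
\Psi_m(T)=f_mTf_m,\qquad\Psi_m(\rho(r))=\rho(r)f_m,\qquad\Psi_m(E)\le(1-\delta)f_m.
\]

A point-weak$^*$ cluster point $\Psi$ of $(\Psi_m)$ is a ucp map that fixes $T$ and $\rho(R)$ and satisfies $\Psi(E)\le1-\delta$. By Lemma~\ref{l:P}(a), $\Psi$ also fixes $A$. Thus $A$ and $\rho(R)$ lie in its multiplicative domain, and $\Psi$ is the identity on $B$. This gives $E\le1-\delta$, which is absurd because $E$ is a nonzero projection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fail}]
Take $(N,\varphi)$ to be the Powers factor, so that $R$ has separable predual. The set $K_\delta$ is weak$^*$ closed and $C^*$-convex. By Propositions~\ref{p:bound} and \ref{p:proper},
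\[
\overline{\co}_R(\ext_R(K))\subseteq K_\delta\subsetneq K.
\]
Given a \IIone{} factor $R_0$ with trace $\tau_0$, the pair $(N\vt R_0,\varphi\otimes\tau_0)$ also satisfies \eqref{e:N}. Using it in place of $(N,\varphi)$ replaces $R$ by $R\vt R_0$, and the same argument applies.
\end{proof}

\begin{remark}
\mbox{}\par
(1) Taking $R_0$ hyperfinite shows that the Krein--Milman theorem can fail in a McDuff factor. On the other hand, it holds in $R\vt\cB(\ell^2)$ by Theorem~\ref{t:inf}. Its validity is therefore not invariant under stable isomorphism.

\smallskip
(2) The relations $x_j=x$ and $a_jx=xa_j$ of Definition~\ref{d:main}(4) enter the proof only through \eqref{e:RN}. Unitary equivalence of $x_j$ and $x$ does not yield \eqref{e:RN}, which is why Proposition~\ref{p:bound} says nothing about points that are merely $C^*$-extreme.
\end{remark}

\appendix

\section{A single generator with the unique extension property}\label{s:app}

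Scherer \cite{Sc} constructed a three-dimensional hyperrigid operator system in a matrix amplification. Harris \cite{Ha} showed that one exists in a matrix algebra over any finitely generated unital $C^*$-algebra. The following lemma is a form of their result. We include a short proof because Lemma~\ref{l:P} also needs the algebraic statement in item (a).

\begin{lemma}\label{l:gen}
Let $C$ be a $C^*$-algebra generated by unitaries $c_1,\dots,c_m$. There exists $T\in\MM_{6m}\otimes C$ with the following properties.
\begin{enumerate}[\rm (a)]
\item The scalar matrices and the elements $1\otimes c_j$ are $*$-polynomials in $T$.
\item If $\pi$ is a representation of $\MM_{6m}\otimes C$ and $\Psi$ is a ucp map with $\Psi(T)=\pi(T)$, then $\Psi=\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $D=\MM_{2m}\otimes C$, let $s$ be the scalar cyclic shift, and consider the self-adjoint unitaries
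\[
r_1=\operatorname{diag}(-1,1,\dots,1),\qquad r_2=\bigoplus_{j=1}^m\begin{pmatrix}0&c_j\\c_j^*&0\end{pmatrix}.
\]
The $*$-algebra generated by $s,r_1,r_2$ contains the scalar matrices and each $1\otimes c_j$. Put
\[
G=\begin{pmatrix}3+r_1&s\\s^*&3+r_2\end{pmatrix}\ge1,\qquad\gamma=\begin{pmatrix}1\\1\end{pmatrix}.
\]
In $\MM_3\otimes D$, whose scalar matrix units we denote $\epsilon_{ij}$, define
\[
a=\operatorname{diag}(1,-1,0),\qquad W=\begin{pmatrix}G&\gamma\\\gamma^*&\gamma^*G^{-1}\gamma\end{pmatrix}\ge0,\qquad T=a+i(a^2+W).
\]
The elements $a$ and $W$ are $*$-polynomials in $T$, and the $\epsilon_{jj}$ are polynomials in $a$. From the blocks $\epsilon_{ii}W\epsilon_{jj}$ we obtain
\begin{equation}\label{e:five}
\epsilon_{13},\qquad\epsilon_{23},\qquad\epsilon_{12}\otimes s,\qquad\epsilon_{11}\otimes r_1,\qquad\epsilon_{22}\otimes r_2.
\end{equation}
This proves (a).

Suppose $\Psi(T)=\pi(T)$. Then $\Psi(a)=\pi(a)$ and, by the Schwarz inequality,
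\[
d:=\Psi(a^2)-\pi(a)^2=\pi(W)-\Psi(W)\ge0.
\]
The first expression gives $d\le1-\pi(a^2)=\pi(\epsilon_{33})$, and the second gives $d\le\pi(W)$. Let $g\in\MM_3\otimes D$ have third column $\binom{-G^{-1}\gamma}{1}$ and its other columns zero. Then $Wg=0$ and $\epsilon_{33}g=\epsilon_{33}$. Hence
\[
d=d\,\pi(\epsilon_{33})=d\,\pi(\epsilon_{33})\pi(g)=d\,\pi(g)=0.
\]

Thus $a$ lies in the multiplicative domain of $\Psi$, and $\Psi(W)=\pi(W)$. It follows that $\Psi$ and $\pi$ agree on the $\epsilon_{jj}$ and on the five elements in \eqref{e:five}. Each of those is a partial isometry whose initial and final projections are among the $\epsilon_{jj}$, so each lies in the multiplicative domain. They generate $\MM_3\otimes D$, and therefore $\Psi=\pi$.
\end{proof}

\begin{thebibliography}{GMR}

\bibitem[Ag]{Ag} J. Agler, \emph{An abstract approach to model theory}, Surveys of some recent results in operator theory, Vol. II, Pitman Res. Notes Math. Ser. 192, 1988, 1--23.

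\bibitem[Ar1]{Ar1} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. 123 (1969), 141--224.

\bibitem[Ar2]{Ar2} W. Arveson, \emph{The noncommutative Choquet boundary}, J. Amer. Math. Soc. 21 (2008), 1065--1084.

\bibitem[Ba]{Ba} L. Barnett, \emph{Free product von Neumann algebras of type III}, Proc. Amer. Math. Soc. 123 (1995), 543--553.

\bibitem[BK]{BK} B. V. R. Bhat, M. Kumar, \emph{$C^*$-extreme maps and nests}, arXiv:2103.09600.

\bibitem[Co1]{Co1} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 133--252.

\bibitem[Co2]{Co2} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem[CT]{CT} A. Connes, M. Takesaki, \emph{The flow of weights on factors of type III}, T\^ohoku Math. J. 29 (1977), 473--575.

\bibitem[DK]{DK} K. R. Davidson, M. Kennedy, \emph{Noncommutative Choquet theory}, arXiv:1905.08436.

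\bibitem[DM]{DM} M. A. Dritschel, S. A. McCullough, \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory 53 (2005), 159--167.

\bibitem[FM]{FM} D. R. Farenick, P. B. Morenz, \emph{$C^*$-extreme points in the generalised state spaces of a $C^*$-algebra}, Trans. Amer. Math. Soc. 349 (1997), 1725--1748.

\bibitem[GMR]{GMR} D. Giannakis, M. Montgomery, T. Russell, \emph{$C^*$-extreme maps and $*$-homomorphisms from $C(X)$ to finite von Neumann algebras}, arXiv:2609.22685.

\bibitem[Ha]{Ha} S. J. Harris, \emph{Ubiquity of counterexamples to the Smith--Ward problem}, arXiv:2607.11001.

\bibitem[HMP]{HMP} A. Hopenwasser, R. L. Moore, V. I. Paulsen, \emph{$C^*$-extreme points}, Trans. Amer. Math. Soc. 266 (1981), 291--307.

\bibitem[HR]{HR} N. Hotwani, T. S. S. R. K. Rao, \emph{Geometric aspects of $C^*$-extreme points}, arXiv:2512.20101.

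\bibitem[Ke]{Ke} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959), 336--354.

\bibitem[LP]{LP} R. I. Loebl, V. I. Paulsen, \emph{Some remarks on $C^*$-convexity}, Linear Algebra Appl. 35 (1981), 63--78.

\bibitem[Ma1]{Ma1} B. Magajna, \emph{On $C^*$-extreme points}, Proc. Amer. Math. Soc. 129 (2001), 771--780.

\bibitem[Ma2]{Ma2} B. Magajna, \emph{$C^*$-convex sets and completely positive maps}, Integral Equations Operator Theory 85 (2016), 37--62.

\bibitem[Mo]{Mo} P. B. Morenz, \emph{The structure of $C^*$-convex sets}, Canad. J. Math. 46 (1994), 1007--1026.

\bibitem[Pa]{Pa} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem[Sc]{Sc} M. Scherer, \emph{A three-dimensional operator system without the Smith--Ward property}, arXiv:2607.04274.

\bibitem[Ta]{Ta} M. Takesaki, \emph{Theory of operator algebras I--III}, Springer, 2002--2003.

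\bibitem[WW]{WW} C. Webster, S. Winkler, \emph{The Krein--Milman theorem in operator convexity}, Trans. Amer. Math. Soc. 351 (1999), 307--322.

\end{thebibliography}

\end{document}
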